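\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Hyp}{{\mathbb H}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\abs}[1]{{\left| #1 \right|}}
\newcommand{\gen}[1]{\left\langle #1 \right\rangle}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{question}[subsection]{Question}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\title{Finite covers with prescribed Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The finite covers of a finite-volume hyperbolic 3-manifold are known
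  to have unbounded first Betti number.  We show that every sufficiently
  large integer occurs.  The proof rests on an exact formula for the
  Betti numbers of covers made by cutting and regluing along surfaces
  which are virtual retracts.  To remove all congruence conditions, we
  use Liu's surfaces of odd Euler characteristic in the closed case, and
  surfaces with boundary together with Dehn filling in the cusped case.

  We also prove the same statement for closed arithmetic hyperbolic
  manifolds of simplest type in every dimension at least 3.  For closed
  manifolds, the coefficients can be any field.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Betti numbers of covers}
Agol and Wise showed that a finite-volume hyperbolic 3-manifold $M$ has
finite covers with arbitrarily large first Betti number \cite{Agol,
  Wise}; when $M$ has cusps, this goes back to Cooper, Long, and Reid
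\cite{CLR}.  In other words, the set
\[
\B(M) = \big\{ \dim H_1(M'; \Q) \ \big| \
\mbox{$M'$ is a connected finite cover of $M$} \big\}
\]
is infinite.  This leaves open what the set actually is.

\begin{question}\label{quest-main}
  Does $\B(M)$ contain every sufficiently large integer?
\end{question}

For other kinds of manifolds with unbounded virtual Betti number, the
answer is often no.  Every finite cover of a closed orientable surface
$\Sigma$, or of a closed complex hyperbolic manifold, has even first
Betti number.  Among 3-manifolds, every finite cover of
$\Sigma \times S^1$ has odd first Betti number, even though its
fundamental group is virtually special.  In the hyperbolic case, we show
there is no obstruction of any kind.

\begin{theorem}\label{thm-main}
  Let $M$ be a finite-volume hyperbolic 3-manifold.  Then every
  sufficiently large integer $n$ is the first Betti number of a
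  connected finite cover of $M$.  The degree of this cover can be taken
  to be $O(n)$.
\end{theorem}

The bound on the degree has the best possible order, since the Betti
number of a cover is at most linear in its degree.  We do not determine
the finitely many integers missing from $\B(M)$.  In particular, we do
not know whether they are just those less than $b_1(M)$.  Combining
Theorem~\ref{thm-main} with virtual fibering gives

\begin{corollary}\label{cor-fibered}
  For each large $n$, the manifold $M$ has infinitely many finite covers
  which fiber over the circle and have first Betti number $n$.
\end{corollary}

The closest earlier results concern torsion.  Sun proved that every
finite abelian group is a direct summand of $H_1(M'; \Z)$ for some
finite cover $M'$ of a given closed hyperbolic 3-manifold \cite{Sun},
and Chu and Groves extended this to a class including the cusped ones
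\cite{ChuGroves}.  Their method is to find a subgroup with the desired
homology and then a finite cover which retracts onto it (see also
\cite{LongReid}).  The complementary summand is left uncontrolled, so
for Betti numbers this gives only an inequality.  There has also been
much work on how fast or slowly the Betti number can grow in a family of
covers, for instance \cite{CalegariDunfield, CochranMasters, Friedl},
and Cheetham-West and Le note that some small values are impossible for
regular covers of certain rational homology spheres \cite[\S7]{CWL}.  We
know of no earlier proof even that $\B(M)$ always contains positive
integers of both parities.

Theorem~\ref{thm-main} is proved in two stages.  Following Millson
\cite{Millson} and Lubotzky \cite{Lubotzky}, we build covers by cutting
along disjoint surfaces and regluing $d$ copies of the result by
permutations.  The first stage, Theorem~\ref{thm-formula}, computes the
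Betti number of such a cover exactly when the surfaces satisfy a
homological condition we call being balanced.  There is still an unknown
term, but it depends only on $d$, and changing the permutations changes
the answer by known amounts.  By Proposition~\ref{prop-interval}, it is
then enough to find a balanced system for which two of these amounts are
coprime.  That is the second stage.  For closed manifolds, it is done in
Section~\ref{sec-closed} using virtual retractions and a theorem of Liu
\cite{Liu}.  For cusped manifolds, we need to control what the
retraction does to the cusps, and in Section~\ref{sec-cusped} we do so
by Dehn filling.

\subsection{Other coefficients and dimensions}

Nothing in the closed case is special to rational coefficients, and we
actually prove

\begin{theorem}\label{thm-closed}
  Let $M$ be a closed hyperbolic 3-manifold and $\F$ a field.  Then for
  all large $n$ there is a connected cover $M'$ of degree $O(n)$ with
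  $\dim H_1(M'; \F) = n$.
\end{theorem}

In higher dimensions, the basic examples are the arithmetic manifolds of
simplest type, that is, those defined by quadratic forms.  Millson
showed that these have covers with arbitrarily large first Betti number
\cite{Millson}.  By an induction on dimension starting from
Theorem~\ref{thm-closed}, we sharpen this to

\begin{theorem}\label{thm-higher}
  Let $M$ be a closed arithmetic hyperbolic manifold of simplest type
  and dimension at least 3, and let $\F$ be a field.  Then for all large
  $n$ there is a connected cover $M'$ of degree $O(n)$ with
  $\dim H_1(M'; \F) = n$.
\end{theorem}

\section{Cutting and regluing}
\label{sec-regluing}

This section is purely topological, and its goal is the formula in
Theorem~\ref{thm-formula}.  Fix a field $\F$.  Unless otherwise stated,
homology and cohomology have coefficients in $\F$, and $b_k$ denotes the
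dimension of $H_k$.

Let $X$ be a compact connected orientable manifold of dimension
$m \geq 3$.  Let $W = W_0 \sqcup \dots \sqcup W_r$ be a disjoint union
of compact connected properly embedded hypersurfaces.  We allow a $W_i$
to be one-sided only when $X$ is a closed 3-manifold.  Write
$P = \bigsqcup P_i$ for a closed tubular neighborhood of $W$, write $E$
for the closure of $X \setminus P$, and set
$S = \bigsqcup S_i = P \cap E$.  If $W_i$ is two-sided, then $S_i$
consists of two copies $W_i^+$ and $W_i^-$ of $W_i$.  If $W_i$ is
one-sided, then $S_i$ is its orientation double cover, a closed surface
of genus $g_i = 1 - \chi(W_i)$, and we denote the covering involution by
$\iota_i$.

\begin{definition}
  The system $W$ is \emph{balanced} if $E$ is connected and the two maps
  $H_1(S) \to H_1(E)$ and $H_1(S) \to H_1(P)$ have the same kernel.  The
  \emph{weight} of $W_i$ is
  \[
  w_i = \begin{cases}
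    b_1(W_i) & \mbox{if $W_i$ is two-sided,} \\
    g_i - 1 & \mbox{if $W_i$ is one-sided and
      $\operatorname{char} \F \neq 2$,} \\
    g_i + 1 & \mbox{if $W_i$ is one-sided and
      $\operatorname{char} \F = 2$.}
  \end{cases}
  \]
\end{definition}

\subsection{The covers}
Let $\sigma = (\sigma_0, \dots, \sigma_r)$ be permutations of
$\{1, \dots, d\}$, where $\sigma_i^2 = 1$ if $W_i$ is one-sided.  Start
with copies $E_1, \dots, E_d$ of $E$, and attach pieces as follows.
\begin{enumerate}
\item If $W_i$ is two-sided, then for each $j$ use a copy of
  $P_i = W_i \times [-1,1]$ to join $W_i^+$ in $E_j$ to $W_i^-$ in
  $E_{\sigma_i(j)}$.
\item If $W_i$ is one-sided and $\sigma_i$ fixes $j$, attach a copy of
  $P_i$ to $S_i$ in $E_j$.
\item If $W_i$ is one-sided and $\sigma_i$ interchanges $j < k$, attach
  the double cover $S_i \times [-1,1]$ of $P_i$.  One end is glued to
  $S_i$ in $E_j$ by the identity, and the other to $S_i$ in $E_k$ by
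  $\iota_i$.
\end{enumerate}
The result is a $d$-fold cover $X_\sigma$ of $X$.  Letting
$\abs{\sigma_i}$ denote the number of orbits of $\sigma_i$, we have

\begin{theorem}\label{thm-formula}
  Suppose $W$ is balanced.  There is an integer $\beta$, independent of
  $d$ and $\sigma$, so that whenever $X_\sigma$ is connected
  \[
  b_1(X_\sigma) = 1 + \beta d + \sum_{i=0}^r w_i \abs{\sigma_i}.
  \]
\end{theorem}

\begin{proof}
  Let $E'$, $P'$, and $S'$ be the preimages of $E$, $P$, and $S$ in
  $X_\sigma$, and let $\alpha$ be the map
  $H_1(S') \to H_1(E') \oplus H_1(P')$.  Counting dimensions in the
  Mayer--Vietoris sequence gives
  \begin{align*}
    b_1(X_\sigma) = 1
    &+ \big( b_1(E') - b_0(E') - b_1(S') + b_0(S') \big) \\
    &+ \big( b_1(P') - b_0(P') + \dim \ker \alpha \big).
  \end{align*}
  Since $E'$ and $S'$ are each $d$ disjoint copies of $E$ and $S$, the
  first expression in parentheses is a constant times $d$.  It remains
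  to compute the second.

  Let $K_i$ be the kernel of $H_1(S_i) \to H_1(P_i)$.  As $W$ is
  balanced, the kernel of $H_1(S') \to H_1(E')$ is the direct sum of one
  copy of $K_i$ for each pair $(i,j)$.  Hence $\ker \alpha$ splits as a
  direct sum over all $i$ and all orbits of $\sigma_i$, as does the
  homology of $P'$.  We claim that an orbit of $\sigma_i$ of length
  $\ell$ contributes $w_i + e_i \ell$ to the second expression, where
  the integer $e_i$ depends only on $i$.  The lengths of the orbits of
  $\sigma_i$ add up to $d$, so this will prove the theorem.

  First suppose $W_i$ is two-sided.  Then $K_i$ consists of the pairs
  $(x, -x)$ in $H_1(W_i^+) \oplus H_1(W_i^-)$.  A family of such pairs
  $(x_j, -x_j)$ dies in $P'$ exactly when $x_j = x_{\sigma_i(j)}$ for
  all $j$.  Thus the orbit contributes $b_1(W_i)$ to $\dim \ker \alpha$.
  It also accounts for $\ell$ copies of $P_i$, making a total of
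  $b_1(W_i) + \big(b_1(W_i) - 1\big) \ell$.

  Now suppose $W_i$ is one-sided, and set $g = g_i$.  The subspace $K_i$
  is invariant under $\iota_i$, and it has dimension $g$ by Poincar\'e
  duality for the orientable 3-manifold $P_i$.  A fixed point therefore
  contributes $b_1(W_i) - 1 + g$.  For an orbit of length 2, the
  relevant part of $\ker \alpha$ consists of those
  $(x,y) \in K_i \oplus K_i$ with $x + (\iota_i)_* y = 0$.  This again
  has dimension $g$, so the contribution is $2g - 1 + g$.  The affine
  function of $\ell$ taking these two values has constant term
  \[
  2\big(b_1(W_i) - 1 + g\big) - (3g - 1) = 2 b_1(W_i) - g - 1.
  \]
  Finally, $b_1(W_i)$ is $g + 1$ in characteristic 2 and $g$ otherwise,
  so the constant term is $w_i$.
\end{proof}

\subsection{Recognizing balanced systems}
Being balanced is a condition on $E$, about which we will know very
little.  However, Poincar\'e duality lets us check it from the inclusion
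of $W$ into $X$.

\begin{lemma}\label{lem-balanced}
  Suppose $E$ is connected and $H_1(W) \to H_1(X)$ is injective.  Then
  $W$ is balanced provided that either
  \begin{enumerate}
  \item $X$ is a closed 3-manifold, or \label{case-closed}
  \item each $W_i$ is two-sided and the restriction
    $H^{m-2}(X, \partial X) \to H^{m-2}(W, \partial W)$ is
    onto. \label{case-two-sided}
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $K_E$ and $K_P$ be the kernels of the maps from $H_1(S)$ to
  $H_1(E)$ and $H_1(P)$.  A class in $K_E$ dies in $X$, and hence dies
  in $P$ by the injectivity hypothesis.  Thus $K_E \subset K_P$.  In
  case (\ref{case-closed}), the surface $S$ is the whole boundary of
  each of the orientable 3-manifolds $E$ and $P$.  So both kernels have
  dimension $b_1(S)/2$, and they are equal.

  In case (\ref{case-two-sided}), an element of $K_P$ has the form
  $(x, -x)$ with $x \in H_1(W)$.  By excision,
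  $H_2(X, E) \cong H_2(P, S) \cong H_1(W)$, and so the sequence of the
  pair $(X,E)$ reads
  \[
  H_2(X) \longrightarrow H_1(W) \longrightarrow H_1(E).
  \]
  Up to sign, the second map sends $x$ to the image of $(x, -x)$.  The
  first map is intersection with $W$, which is Poincar\'e dual to the
  restriction map in (\ref{case-two-sided}) and hence is onto.  So the
  second map is zero, that is, $K_P \subset K_E$.
\end{proof}

\section{Covers with a given Betti number}
\label{sec-interval}

We next use Theorem~\ref{thm-formula} to reduce all our results to
finding three hypersurfaces.  The first keeps the covers connected, and
the other two adjust the Betti number.

\begin{proposition}\label{prop-interval}
  Suppose $W_0 \sqcup W_1 \sqcup W_2$ is a balanced system in $X$, where
  $W_0$ is two-sided and the weights $w_1$ and $w_2$ are positive and
  coprime.  Then for all large $n$, the manifold $X$ has a connected
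  cover of degree $O(n)$ with $b_1 = n$.
\end{proposition}

\begin{proof}
  Let $\sigma_0$ be a $d$-cycle, so that $X_\sigma$ is connected.  Given
  integers $0 \leq a, b \leq d/2$, let $\sigma_1$ and $\sigma_2$ be
  products of $a$ and $b$ disjoint transpositions respectively.  Setting
  $A = \beta + w_1 + w_2$ and $t_d = 1 + w_0 + A d$,
  Theorem~\ref{thm-formula} gives
  \[
  b_1(X_\sigma) = t_d - a w_1 - b w_2.
  \]
  Since the weights are coprime, every integer $k \geq w_1 w_2$ has the
  form $a w_1 + b w_2$ with $a, b \geq 0$, and necessarily
  $a, b \leq k$.  Hence every integer between $t_d - d/2$ and
  $t_d - w_1 w_2$ is the Betti number of a connected $d$-fold cover.  As
  Betti numbers are nonnegative, letting $d \to \infty$ shows that
  $A > 0$.

  Given a large $n$, choose the least $d$ with $t_d - w_1 w_2 \geq n$.
  Then $d = n/A + O(1)$ and $t_d - n < w_1 w_2 + A \leq d/2$.  So $n$
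  lies in the interval realized by the $d$-fold covers.
\end{proof}

\begin{remark}\label{rem-parity}
  In a closed orientable 3-manifold, every two-sided surface has even
  weight, as does every one-sided surface of even Euler characteristic.
  Thus the proposition applies there only if $W_1$ or $W_2$ has odd
  Euler characteristic.
\end{remark}

\section{Proof for closed 3-manifolds}
\label{sec-closed}

In this section, we prove Theorem~\ref{thm-closed}.  The two lemmas
along the way are stated in enough generality for the later sections as
well.  Our source of balanced systems is the following result.  Its
first part is due to Agol \cite{Agol} for closed 3-manifolds, building
on \cite{KahnMarkovic}, to Wise \cite{Wise} for cusped ones, and to
Bergeron, Haglund, and Wise \cite{BHW} for arithmetic manifolds.  The
second part is from \cite{HaglundWise} and \cite[Thm.~1.3]{CDW}.

\begin{theorem}\label{thm-retract}
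  Let $M$ be a finite-volume hyperbolic 3-manifold, or a closed
  arithmetic hyperbolic manifold of simplest type.  Then $M$ has an
  orientable finite cover $\Hyp^m/\Gamma$ where $\Gamma$ is the
  fundamental group of a compact special cube complex.  Every
  geometrically finite subgroup of such a $\Gamma$ is a retract of a
  finite-index subgroup.
\end{theorem}

It suffices to prove each of our theorems for a finite cover of $M$, so
from now on we assume that $M = \Hyp^m/\Gamma$ with $\Gamma$ as above.

By a \emph{hypersurface subgroup} we mean a geometrically finite
$H_i \leq \Gamma$ with nonempty domain of discontinuity, together with a
properly embedded hypersurface $W_i \subset \Hyp^m/H_i$.  We require
that the inclusion of $W_i$ be a homotopy equivalence and that $W_i$ lie
within bounded distance of the convex core.  Examples are the subgroups
coming from closed totally geodesic hypersurfaces and, when $m = 3$,
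from quasi-Fuchsian surfaces.  In both cases $\Hyp^m/H_i$ is a line
bundle and $W_i$ is a zero section.  The next lemma is the usual Klein
combination.

\begin{lemma}\label{lem-klein}
  Let $H_0, H_1, H_2$ be hypersurface subgroups.  After replacing each
  by a conjugate in $\Gamma$, they generate a geometrically finite group
  $H \cong H_0 * H_1 * H_2$ in which every parabolic is conjugate into a
  factor.  Moreover, the $W_i$ project to disjoint embedded
  hypersurfaces in $\Hyp^m/H$.
\end{lemma}

\begin{proof}
  Let $\Pi_i \subset \Hyp^m$ be the preimage of $W_i$, which accumulates
  only on the limit set of $H_i$.  We work in the closed ball
  $\Hyp^m \cup \partial \Hyp^m$.  Choose a closed half-space $B_i$ about
  a point of the domain of discontinuity of $H_i$, so small that it is
  disjoint from $\Pi_i$ and from its own translates by nontrivial
  elements of $H_i$.  Let $D_i$ be the closure of its complement.  The
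  pairs of fixed points of loxodromics in $\Gamma$ are dense in
  $\partial \Hyp^m \times \partial \Hyp^m$.  So we can choose
  loxodromics $\gamma_i$ with distinct attracting fixed points and with
  repelling fixed points outside $D_i$.  After translating $H_i$,
  $\Pi_i$, and $B_i$ by a high power of $\gamma_i$, the three sets $D_i$
  are disjoint.

  Now $\Pi_j \subset D_j \subset B_i$ for $j \neq i$, and each
  nontrivial element of $H_i$ sends $B_i$ into $D_i \setminus \Pi_i$.
  The claims about $H$ follow from the Klein--Maskit combination theorem
  \cite[Ch.~VII]{Maskit}.  (For $m > 3$ we use only convex cocompact
  $H_i$, where the proof is the same in every dimension.)  If
  $h = h_1 \cdots h_k$ is a nonempty reduced word with $h_1 \in H_i$ and
  $h_k \notin H_j$, then by induction
  $h \Pi_j \subset h_1 B_i \subset D_i \setminus \Pi_i$.  Hence
  $h \Pi_j$ is disjoint from $\Pi_0 \cup \Pi_1 \cup \Pi_2$, which gives
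  the last claim.
\end{proof}

A retract of a finite-index subgroup of a residually finite group is
separable.  So by Theorem~\ref{thm-retract} and Scott's criterion
\cite{Scott}, any compact subset of $\Hyp^m/H$ embeds in
$\Hyp^m/\Gamma_1$ for some finite-index $\Gamma_1 \leq \Gamma$
containing $H$.  It then also embeds in $\Hyp^m/\Gamma'$ whenever
$H \leq \Gamma' \leq \Gamma_1$.

\begin{lemma}\label{lem-closed-system}
  Suppose $M$ is closed, and let $H_0, H_1, H_2$ be hypersurface
  subgroups with each $W_i$ closed.  If $m > 3$, assume the $W_i$ are
  orientable.  Then the $W_i$ embed as a balanced system in a finite
  cover $X$ of $M$.
\end{lemma}

\begin{proof}
  Take $H$ from Lemma~\ref{lem-klein}, and choose $\Gamma_1$ so that
  $W = W_0 \sqcup W_1 \sqcup W_2$ embeds in $\Hyp^m/\Gamma_1$.  Let
  $\Gamma_2$ be a finite-index subgroup which retracts onto $H$, and let
  $X$ be the cover corresponding to $\Gamma_1 \cap \Gamma_2$.  The wedge
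  $W_0 \vee W_1 \vee W_2$ is a $K(H,1)$, so the retraction gives a map
  from $X$ to this wedge whose restriction to each $W_i$ is homotopic to
  the inclusion.  Consequently, for all $k \geq 1$ and any coefficients,
  $H_k(W) \to H_k(X)$ is injective and $H^k(X) \to H^k(W)$ is onto.

  In particular, the classes $[W_i]$ are independent in
  $H_{m-1}(X; \Z/2)$.  Thus $X \setminus W$ is connected, since
  otherwise the mod 2 boundary of a component would be a nontrivial
  relation among them.  Lemma~\ref{lem-balanced} now applies, through
  case (\ref{case-closed}) if $m = 3$ and case (\ref{case-two-sided}) if
  $m > 3$.
\end{proof}

The surface demanded by Remark~\ref{rem-parity} is supplied by Liu's
refinement of the Kahn--Markovic theorem.

\begin{theorem}[\cite{Liu}]\label{thm-liu}
  Every closed hyperbolic 3-manifold contains a closed connected
  $\pi_1$-injectively immersed quasi-Fuchsian surface of odd Euler
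  characteristic.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-closed}]
  Let $W_2$ be the surface from Theorem~\ref{thm-liu}, and let $W_0$ and
  $W_1$ be two copies of its orientation double cover.  These have genus
  $g = 1 - \chi(W_2)$, which is even and positive.  By
  Lemma~\ref{lem-closed-system}, the three surfaces form a balanced
  system in a finite cover $X$ of $M$.  As $X$ is orientable, $W_0$ and
  $W_1$ are two-sided and $W_2$ is one-sided.  Hence $w_1 = 2g$ and
  $w_2 = g \pm 1$.  These are positive, and they are coprime because
  $g \pm 1$ is odd and coprime to $g$.  Proposition~\ref{prop-interval}
  completes the proof.
\end{proof}

\section{Cusps and Dehn filling}
\label{sec-cusped}

Throughout this section, $M = \Hyp^3/\Gamma$ has cusps and $\F = \Q$.
We delete a small neighborhood of the cusps from $M$, and its preimage
from each cover, so that all finite covers are compact.  Surfaces with
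boundary can have odd weight while being two-sided, and we will show

\begin{proposition}\label{prop-cusped}
  Some finite cover $X$ of $M$ contains a balanced system of two-sided
  surfaces $W_0, W_1, W_2$ where $w_1 = 1 + k$ and $w_2 = 1 + 2k$ for an
  integer $k \geq 1$.
\end{proposition}

The new difficulty is that Lemma~\ref{lem-balanced} asks for cohomology
classes which vanish on all of $\partial X$, whereas a class pulled back
by a retraction may be nonzero on any of the cusps.  We get around this
by retracting inside a quotient of $\Gamma$ where the cusp groups have
become finite.

\subsection{Extending cohomology classes}
Recall that $\Gamma$ is hyperbolic relative to its cusp groups, and that
its relatively quasiconvex subgroups are the geometrically finite ones
\cite{Hruska}.  Let $K \leq \Gamma$ be geometrically finite, and suppose
that all its maximal parabolic subgroups have rank 2.  For $q \geq 1$,
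let $\overline{\Gamma}$ be the Dehn filling of $\Gamma$ which kills the
$q^{\mathrm{th}}$ power of every parabolic, and let $\overline{K}$ be
the image of $K$.  We need two facts, both valid when $q$ is
sufficiently large and divisible.
\begin{enumerate}
\item[(F1)] The group $\overline{\Gamma}$ is hyperbolic and virtually
  compact special.  This is Wise's special quotient theorem for groups
  with abelian peripheral subgroups \cite{Wise}, in the form quoted in
  \cite[\S4]{PrzytyckiWise}.
\item[(F2)] The subgroup $\overline{K}$ is quasiconvex, and the kernel
  of $K \to \overline{K}$ is generated by parabolic elements of $K$.
  This is the theorem of Agol, Groves, and Manning that for long
  $K$-fillings the induced filling of $K$ embeds with quasiconvex image
  \cite[\S4]{AGM} (see also \cite{GrovesManning}).  Ours is a
  $K$-filling once $q$ is divisible by the index of each maximal
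  parabolic subgroup of $K$ in its cusp group.
\end{enumerate}

\begin{lemma}\label{lem-extend}
  For such a $K$, there is a finite-index $\Gamma_3 \leq \Gamma$
  containing $K$ with the following property.  Every homomorphism
  $K \to \Q$ which vanishes on parabolics extends to a homomorphism
  $\Gamma_3 \to \Q$ which vanishes on parabolics.
\end{lemma}

\begin{proof}
  Fix a filling satisfying (F1) and (F2).  Let $G_0$ be a compact
  special normal subgroup of finite index in $\overline{\Gamma}$, and
  set $K_0 = \overline{K} \cap G_0$.  As $K_0$ is quasiconvex, it is a
  retract of a finite-index $G_1 \leq G_0$ \cite{HaglundWise, CDW}.  Let
  $G_2$ be the intersection of the finitely many conjugates of $G_1$ by
  elements of $\overline{K}$.  Then $G_2$ has finite index, is
  normalized by $\overline{K}$, contains $K_0$, and retracts onto $K_0$.
  Define $\Gamma_3$ to be the preimage of $G_2 \overline{K}$ in
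  $\Gamma$.

  By (F2), a homomorphism $K \to \Q$ which vanishes on parabolics
  descends to some $\phi \colon \overline{K} \to \Q$.  Use the
  retraction to extend $\phi|_{K_0}$ to $G_2$, and then average over the
  finite group $\overline{K}/K_0$, which acts on $H^1(G_2)$ by
  conjugation.  The result is an invariant class which still agrees with
  $\phi$ on $K_0$.  By transfer, it extends to a homomorphism
  $\psi \colon G_2 \overline{K} \to \Q$.  Since $\psi$ and $\phi$ agree
  on a finite-index subgroup of $\overline{K}$, they agree on all of
  $\overline{K}$.  Finally, parabolics have finite order in
  $\overline{\Gamma}$, so the pullback of $\psi$ to $\Gamma_3$ vanishes
  on them.
\end{proof}

\subsection{The surfaces}
The manifold $M$ contains an immersed quasi-Fuchsian surface with at
least one cusp (see e.g.~\cite[Thm.~1.2]{CooperFuter}); in particular,
this surface has no accidental parabolics.  Passing to a cover of the
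surface, we take it to be orientable.  Let $W_0$ and $W_1$ be two copies
of it, and let $W_2$ be a connected double cover.  If $k = -\chi(W_1)$,
then $b_1(W_1) = 1 + k$ and $b_1(W_2) = 1 + 2k$.

Embed each $W_i$ in its quasi-Fuchsian manifold so that its ends are
totally geodesic, and let $H = H_0 * H_1 * H_2$ be given by
Lemma~\ref{lem-klein}.  We take the deleted cusp neighborhood so small
that its preimage meets $W = W_0 \sqcup W_1 \sqcup W_2$ only in one
annulus in each end.  Then $W$ becomes a compact surface, properly
embedded in the cover corresponding to $H$.  Let $c_1, \dots, c_s \in H$
represent its boundary curves, and let $T_j \leq \Gamma$ be the cusp
group containing $c_j$.  From the free product decomposition, the
centralizer of $c_j$ in $H$ is $\gen{c_j}$, and this contains no
$H$-conjugate of $c_l$ for $l \neq j$.  Moreover, every parabolic of $H$
is conjugate into some $\gen{c_j}$.

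To use Lemma~\ref{lem-extend}, we enlarge these rank 1 parabolic
subgroups in the standard way (compare \cite{CDW}).

\begin{lemma}\label{lem-enlarge}
  There are $u_j \in T_j$ so that $K = \gen{H, u_1, \dots, u_s}$ is
  geometrically finite and is the amalgam of $H$ with the groups
  $Q_j = \gen{c_j, u_j} \cong \Z^2$ along the subgroups $\gen{c_j}$.
  Every parabolic of $K$ is conjugate in $K$ into some $Q_j$.
\end{lemma}

\begin{proof}
  We use the combination theorem of Mart\'{\i}nez-Pedroza
  \cite[Thm.~1.1]{MartinezPedroza}, which says the following.  Let $L$
  be geometrically finite, let $T$ be a cusp group, and suppose that
  $L \cap T \leq Q \leq T$, where all elements of $Q \setminus L$ are
  sufficiently long.  Then $\gen{L, Q}$ is geometrically finite and
  isomorphic to $L *_{L \cap T} Q$, and each of its parabolic subgroups
  is conjugate into $L$ or $Q$.

  Suppose that $u_1, \dots, u_{j-1}$ have been chosen, and let $L$ be
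  the amalgam they generate with $H$.  As $c_j$ is not conjugate in $H$
  into any of the amalgamating subgroups, the only vertex of the
  Bass--Serre tree of $L$ which it fixes is the one stabilized by $H$.
  So its centralizer in $L$ lies in $H$, and hence
  $L \cap T_j = \gen{c_j}$.  We can therefore apply the theorem with
  $Q = Q_j$, where $u_j$ is a high power of an element of $T_j$
  independent from $c_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-cusped}]
  As in Section~\ref{sec-closed}, choose finite-index subgroups
  $\Gamma_1$ and $\Gamma_2$ containing $H$ so that $W$ embeds in the
  cover corresponding to $\Gamma_1$ and there is a retraction
  $\rho \colon \Gamma_2 \to H$.  Let $\Gamma_3$ be given by applying
  Lemma~\ref{lem-extend} to the group $K$ of Lemma~\ref{lem-enlarge}.
  Let $X$ be the cover corresponding to
  $\Gamma_1 \cap \Gamma_2 \cap \Gamma_3$.  Then $W$ is a properly
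  embedded two-sided surface in $X$, and $\rho$ shows that
  $H_1(W) \to H_1(X)$ is injective.  The weights are as claimed, so we
  need only check the remaining hypotheses of
  Lemma~\ref{lem-balanced}(\ref{case-two-sided}).

  First, distinct components of $\partial W$ lie on distinct tori of
  $\partial X$.  For if the curves $c_j$ and $c_l$ lie on the same
  torus, then $c_l$ commutes with $\gamma c_j \gamma^{-1}$ for some
  $\gamma \in \pi_1(X)$.  Applying $\rho$, we see that $c_l$ commutes
  with an $H$-conjugate of $c_j$, and so $j = l$.  It follows that
  $H^0(\partial X) \to H^0(\partial W)$ is onto.  It also follows that
  the two sides of each $W_i$ are joined by an annulus in
  $\partial X \setminus W$, and hence that $X \setminus W$ is connected.

  Now let $\xi \in H^1(W, \partial W)$.  Its image in $H^1(W) = H^1(H)$
  is a homomorphism vanishing on every $c_j$.  Extend this to $K$ by
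  sending each $u_j$ to $0$.  The extension vanishes on each $Q_j$, and
  hence on all parabolics of $K$.  Lemma~\ref{lem-extend} gives a
  further extension, whose restriction to $\pi_1(X)$ is a class in
  $H^1(X)$ vanishing on $\partial X$.  Lift this class to
  $\xi' \in H^1(X, \partial X)$.  Then $\xi - \xi'|_W$ maps to zero in
  $H^1(W)$, and so comes from $H^0(\partial W)$.  As
  $H^0(\partial X) \to H^0(\partial W)$ is onto, we can correct $\xi'$
  by a class from $H^0(\partial X)$ so that it restricts to $\xi$.  Thus
  $H^1(X, \partial X) \to H^1(W, \partial W)$ is onto, and $W$ is
  balanced.
\end{proof}

We can now deduce the main theorem and its corollary.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
  The closed case is Theorem~\ref{thm-closed} with $\F = \Q$.  In the
  cusped case, the weights from Proposition~\ref{prop-cusped} satisfy
  $2 w_1 - w_2 = 1$, and so Proposition~\ref{prop-interval} applies.
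\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-fibered}]
  By \cite{AgolFibering, Agol, Wise}, some finite cover of $M$ fibers
  over the circle.  Applying Theorem~\ref{thm-main} to that cover gives,
  for each large $n$, a fibered cover $M'$ with $b_1(M') = n$.  Let $f$
  be its monodromy, and let $f_*$ be the action on the rational first
  homology of the connected fiber.  The mapping torus of $f^p$ is a
  $p$-fold cover of $M'$ with Betti number $1 + \dim \ker(f_*^p - 1)$.
  This equals $n$ for all primes $p$ such that no eigenvalue of $f_*$ is
  a primitive $p^{\mathrm{th}}$ root of unity, and that excludes only
  finitely many $p$.
\end{proof}

\section{Higher dimensions}
\label{sec-higher}

Above dimension 3, the weights are Betti numbers of hyperbolic manifolds
of one lower dimension, and so we can choose them inductively.

\begin{proof}[Proof of Theorem~\ref{thm-higher}]
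  We induct on the dimension $m$, the case $m = 3$ being part of
  Theorem~\ref{thm-closed}.  Suppose $m > 3$.  Restricting the quadratic
  form defining $M$ to the orthogonal complement of a spacelike vector
  defined over its ground field gives a closed totally geodesic
  hypersurface $V$ immersed in $M$.  This is an arithmetic hyperbolic
  manifold of simplest type and dimension $m - 1$, and after passing to
  a cover of $V$ we may assume it is orientable.

  By induction, $V$ has connected finite covers $W_1$ and $W_2$ with
  $b_1(W_1) = k$ and $b_1(W_2) = k + 1$ for some $k \geq 1$.  Together
  with $W_0 = V$, these give three hypersurface subgroups of $\Gamma$.
  By Lemma~\ref{lem-closed-system}, the $W_i$ form a balanced system in
  a finite cover of $M$.  They are two-sided, so $w_1 = k$ and
  $w_2 = k + 1$, and the theorem follows from
  Proposition~\ref{prop-interval}.
\end{proof}

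\begin{thebibliography}{BHW}

\bibitem[Ag1]{AgolFibering} I.~Agol, \emph{Criteria for virtual
    fibering}, J. Topol. \textbf{1} (2008), 269--284.

\bibitem[Ag2]{Agol} I.~Agol, \emph{The virtual Haken conjecture}, with
  an appendix by I.~Agol, D.~Groves, and J.~Manning, Doc. Math.
  \textbf{18} (2013), 1045--1087.

\bibitem[AGM]{AGM} I.~Agol, D.~Groves, and J.~F.~Manning, \emph{Residual
    finiteness, QCERF and fillings of hyperbolic groups}, Geom. Topol.
  \textbf{13} (2009), 1043--1073.

\bibitem[BHW]{BHW} N.~Bergeron, F.~Haglund, and D.~T.~Wise,
  \emph{Hyperplane sections in arithmetic hyperbolic manifolds},
  J. Lond. Math. Soc. (2) \textbf{83} (2011), 431--448.

\bibitem[CD]{CalegariDunfield} F.~Calegari and N.~M.~Dunfield,
  \emph{Automorphic forms and rational homology 3-spheres}, Geom. Topol.
  \textbf{10} (2006), 295--329.

\bibitem[CL]{CWL} T.~Cheetham-West and K.~Le, \emph{Detecting embedded
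    surfaces using finite quotients}, arXiv:2603.22543.

\bibitem[CDW]{CDW} E.~Chesebro, J.~DeBlois, and H.~Wilton, \emph{Some
    virtually special hyperbolic 3-manifold groups}, Comment. Math.
  Helv. \textbf{87} (2012), 727--787.

\bibitem[CG]{ChuGroves} M.~Chu and D.~Groves, \emph{Prescribed virtual
    homological torsion of 3-manifolds}, arXiv:2010.04271.

\bibitem[CM]{CochranMasters} T.~D.~Cochran and J.~D.~Masters, \emph{The
    growth rate of the first Betti number in abelian covers of
    3-manifolds}, Math. Proc. Cambridge Philos. Soc. \textbf{141}
  (2006), 465--476.

\bibitem[CF]{CooperFuter} D.~Cooper and D.~Futer, \emph{Ubiquitous
    quasi-Fuchsian surfaces in cusped hyperbolic 3-manifolds}, Geom.
  Topol. \textbf{23} (2019), 241--298.

\bibitem[CLR]{CLR} D.~Cooper, D.~D.~Long, and A.~W.~Reid,
  \emph{Essential closed surfaces in bounded 3-manifolds}, J. Amer.
  Math. Soc. \textbf{10} (1997), 553--563.

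\bibitem[Fri]{Friedl} S.~Friedl, \emph{A note on the growth of Betti
    numbers and ranks of 3-manifold groups}, arXiv:1301.4025.

\bibitem[GM]{GrovesManning} D.~Groves and J.~F.~Manning,
  \emph{Quasiconvexity and Dehn filling}, Amer. J. Math. \textbf{143}
  (2021), 95--124.

\bibitem[HW]{HaglundWise} F.~Haglund and D.~T.~Wise, \emph{Special cube
    complexes}, Geom. Funct. Anal. \textbf{17} (2008), 1551--1620.

\bibitem[Hru]{Hruska} G.~C.~Hruska, \emph{Relative hyperbolicity and
    relative quasiconvexity for countable groups}, Algebr. Geom. Topol.
  \textbf{10} (2010), 1807--1856.

\bibitem[KM]{KahnMarkovic} J.~Kahn and V.~Markovic, \emph{Immersing
    almost geodesic surfaces in a closed hyperbolic three manifold},
  Ann. of Math. (2) \textbf{175} (2012), 1127--1190.

\bibitem[Liu]{Liu} Y.~Liu, \emph{Immersing quasi-Fuchsian surfaces of
    odd Euler characteristic in closed hyperbolic 3-manifolds},
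  J. Differential Geom. \textbf{111} (2019), 457--493.

\bibitem[LR]{LongReid} D.~D.~Long and A.~W.~Reid, \emph{Subgroup
    separability and virtual retractions of groups}, Topology
  \textbf{47} (2008), 137--159.

\bibitem[Lub]{Lubotzky} A.~Lubotzky, \emph{Free quotients and the first
    Betti number of some hyperbolic manifolds}, Transform. Groups
  \textbf{1} (1996), 71--82.

\bibitem[MP]{MartinezPedroza} E.~Mart\'{\i}nez-Pedroza,
  \emph{Combination of quasiconvex subgroups of relatively hyperbolic
    groups}, Groups Geom. Dyn. \textbf{3} (2009), 317--342.

\bibitem[Mas]{Maskit} B.~Maskit, \emph{Kleinian groups}, Grundlehren
  Math. Wiss. \textbf{287}, Springer, 1988.

\bibitem[Mil]{Millson} J.~J.~Millson, \emph{On the first Betti number of
    a constant negatively curved manifold}, Ann. of Math. (2)
  \textbf{104} (1976), 235--247.

\bibitem[PW]{PrzytyckiWise} P.~Przytycki and D.~T.~Wise, \emph{Mixed
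    3-manifolds are virtually special}, J. Amer. Math. Soc. \textbf{31}
  (2018), 319--347.

\bibitem[Sco]{Scott} P.~Scott, \emph{Subgroups of surface groups are
    almost geometric}, J. London Math. Soc. (2) \textbf{17} (1978),
  555--565.

\bibitem[Sun]{Sun} H.~Sun, \emph{Virtual homological torsion of closed
    hyperbolic 3-manifolds}, J. Differential Geom. \textbf{100} (2015),
  547--583.

\bibitem[Wis]{Wise} D.~T.~Wise, \emph{The structure of groups with a
    quasiconvex hierarchy}, Ann. of Math. Stud. \textbf{209}, Princeton
  University Press, 2021.

\end{thebibliography}

\end{document}
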